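\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\HF}{HF}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\ls}{\mathbf{LS}}

\title[Boundedness of L--space surgeries]{A short proof of the boundedness
criterion for L--space surgeries on algebraic links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gorsky and N\'emethi determined which two--component algebraic links have a set of
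L--space surgeries that is bounded from below. The answer can be read from the
$h$--function, from the Alexander polynomial, or from the resolution graph. We give a
short proof of the whole equivalence. The analysis of splice diagrams in the original
proof is replaced by a pencil of curves at the divisor where the branches separate,
and by one identity coming from the last blowup. We also reprove their sufficient
condition for arbitrary two--component L--space links.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
A rational homology sphere is an \emph{L--space} if its Heegaard Floer homology
$\HF^-$, with coefficients in $\F=\BZ/2\BZ$, is a free $\F[U]$--module.

\begin{definition}
For a link $L=L_1\cup L_2\subset S^3$ put
\[
\ls(L)=\{(d_1,d_2)\in\BZ^2 : S^3_{d_1,d_2}(L)\ \text{is an L--space}\}.
\]
We call $L$ an \emph{L--space link} if $\ls(L)$ contains $(\BZ_{\ge N})^2$ for some
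$N$. A subset of $\BZ^2$ is \emph{bounded from below} if it lies in
$(\BZ_{\ge N})^2$ for some $N\in\BZ$.
\end{definition}

The L--space surgeries on a nontrivial L--space knot of genus $g$ are those with
coefficient at least $2g-1$ \cite{OSrat}. For links there need not be any lower
bound. Gorsky and N\'emethi \cite{GN} found a condition which guarantees one. It
involves the $h$--functions $h,h_1,h_2$ of $L,L_1,L_2$ and an involution
$w\mapsto w^*$ of $\BZ^2$, all recalled in \ref{ss:h}. A point $w\in\BZ^2$ is
\emph{good} if $h(w)>\max(h_1(w_1),h_2(w_2))$, and \emph{very good} if $w^*$ is good
as well. Throughout, $l$ is the linking number of $L_1$ and $L_2$.

\begin{theorem}[{\cite[Theorem 1.1.4]{GN}}]\label{th:A}
If a two--component L--space link $L$ has a very good point, then every
$(d_1,d_2)\in\ls(L)$ satisfies $d_1>0$, $d_2>0$ and $d_1d_2>l^2$.
\end{theorem}

\subsection{}
Now let $L$ be the link of a plane curve singularity
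$C=C_1\cup C_2\subset(\BC^2,0)$ with two branches. It is an L--space link by
\cite{GN1}. Let $\Delta(t_1,t_2)$ be its Alexander polynomial, and let
$\Supp(\Delta)\subset\BZ^2$ be the set of exponents occurring in $\Delta$. One says
that $\Delta$ is \emph{of ordered type} if any two points of $\Supp(\Delta)$ are
comparable in the coordinatewise partial order.

Let $\Gamma$ be the dual graph of the minimal good embedded resolution of $C$. The
strict transform of $C_i$ meets one exceptional curve $E_{v_i}$, and we write $m_i$
for the multiplicity of $E_{v_i}$ in the total transform of $C_i$. The link is
\emph{parallel} if $v_1=v_2$. A vertex of a negative definite graph is \emph{simple}
if it has coefficient $1$ in Artin's minimal cycle of its connected component.
Finally, let $m_i'$ be the coefficient of the reducible surgery on $L_i$, with
$m_i'=1$ if $L_i$ is the unknot.

\begin{theorem}[{\cite[Theorems 1.2.2 and 7.1.1]{GN}}]\label{th:B}
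The following conditions on a two--component algebraic link $L$ are equivalent:
\begin{enumerate}
\item[(1)] $\ls(L)$ is bounded from below;
\item[(2)] $\ls(L)\cap(\{m_1\}\times\BZ)$ and $\ls(L)\cap(\BZ\times\{m_2\})$ are
bounded from below;
\item[(2$'$)] $\ls(L)\cap(\{m_1'\}\times\BZ)$ and $\ls(L)\cap(\BZ\times\{m_2'\})$ are
bounded from below;
\item[(3)] $L$ has a very good point;
\item[(4)] $\Delta$ is not of ordered type;
\item[(5)] $L$ is not parallel, $v_1$ is not simple in $\Gamma\setminus v_2$, and
$v_2$ is not simple in $\Gamma\setminus v_1$.
\end{enumerate}
\end{theorem}

The lines in (2$'$) are those of the introduction of \cite{GN}, and the lines in (2)
are those used in its later sections. They can differ, so we treat both.

\subsection{}
As in \cite{GN}, we prove
$(1)\Rightarrow(2)\Rightarrow(5)\Rightarrow(4)\Rightarrow(3)\Rightarrow(1)$. The hard
implication is $(5)\Rightarrow(4)$. Its proof in \cite[\S\S5.4, 7.3, 7.4]{GN} goes
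through the classification of splice diagrams with two arrowheads. There are two
families of diagrams, their degenerations, and a further case with several positions
of an arrowhead. They are handled by factoring $\Delta$ and by inequalities between
determinants of subgraphs.

Our proof of this implication is section \ref{s:ordered}. It uses no splice
diagrams, Puiseux pairs or determinants. Let $E_s$ be the exceptional curve on which
the branches separate. A pencil of curves transverse to $E_s$ produces two
incomparable points of $\Supp(\Delta)$, unless $s$ is one of $v_1,v_2$. If
$s=v_1\ne v_2$ and $\Delta$ is of ordered type, then a linear relation given by the
last blowup produces a cycle which shows that $v_1$ is simple in
$\Gamma\setminus v_2$.

Two other steps become shorter as well. For $(2)\Rightarrow(5)$, an inequality for the
Riemann--Roch function replaces Laufer's algorithm on nested subgraphs. For Theorem
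\ref{th:A} we keep the idea of \cite{GN}, but we do not need to compute the gradings
of the surgery complex. No result of \cite{GN} is assumed, and the ideas taken from
there are indicated where they occur.

\subsection{}
Section \ref{s:floer} recalls the surgery complex and proves Theorem \ref{th:A}.
Section \ref{s:graphs} concerns rational graphs. Section \ref{s:alg} collects the
invariants of algebraic links, and section \ref{s:ordered} contains the main
argument. Theorem \ref{th:B} is deduced in section \ref{s:proof}, and section
\ref{s:ex} gives two examples.

\subsection{}
Later work on the set $\ls(L)$ includes S.~Rasmussen's study of rational surgeries on
satellites by algebraic links \cite{R}, B.~Liu's restrictions on negative L--space
surgeries \cite{BLiu}, and the use of very good points for rational surgeries by
Santoro and Zhou \cite{SZ}. We know of no earlier proof of Theorem \ref{th:B} other
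than that of \cite{GN}.

\section{Surgeries on L--space links}\label{s:floer}

\subsection{The $h$--function}\label{ss:h}
Let $L=L_1\cup L_2$ be an oriented L--space link, and let $g_i$ be the genus of
$L_i$. For $\sigma\in(\BZ+l/2)^2$, the part of the link Floer complex in Alexander
filtration at most $\sigma$ has homology $\F[U]$. The degree of its generator is
denoted by $-2H(\sigma)$. The components are L--space knots, and they define functions
$H_i$ on $\BZ$ in the same way. These functions are nonnegative and integer valued,
and they satisfy
\[
H(\sigma)\ge H_i(\sigma_i-l/2),\qquad H(-\sigma)=H(\sigma)+\sigma_1+\sigma_2,\qquad
H_i(-a)=H_i(a)+a;
\]
see \cite[Lemma 5.5]{YLiu} and \cite[\S2]{BLiu}. The normalization of \cite{GN} is
\[
c=(2g_1+l,\,2g_2+l),\qquad w^*=c-w,\qquad h(w)=H(c/2-w),\qquad h_i(a)=H_i(g_i-a).
\]
The symmetries give $h(w^*)=h(w)+g_1+g_2+l-w_1-w_2$ and
$h_j(w_j^*)=h_j(w_j-l)+g_j+l-w_j$. Hence for $\{i,j\}=\{1,2\}$
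\begin{equation}\label{eq:sym}
h(w^*)-h_j(w_j^*)=h(w)-h_j(w_j-l)+g_i-w_i.
\end{equation}

\subsection{The surgery complex}
Let $\Lambda$ be the framing matrix of $S^3_{d_1,d_2}(L)$, with rows
$\Lambda_1=(d_1,l)$ and $\Lambda_2=(l,d_2)$. The surgery is a rational homology
sphere exactly when $\det\Lambda\neq0$, and then its first homology has order
$|\det\Lambda|$.

Let $\Kk_2$, $\Kk_1$, $\Kk_0$ be the direct products of copies of $\F[[U]]$ indexed,
respectively, by symbols $z(w)$, by symbols $z_1(w),z_2(w)$, and by symbols
$z_\emptyset(w)$, where $w\in\BZ^2$. Define $\partial:\Kk_2\to\Kk_1\to\Kk_0$ by
\begin{align*}
\partial z(w)&=\sum_{(i,j)=(1,2),(2,1)}
\Big(U^{h(w)-h_j(w_j)}z_j(w)+U^{h(w^*)-h_j(w^*_j)}z_j(w-\Lambda_i)\Big),\\
\partial z_j(w)&=U^{h_j(w_j)}z_\emptyset(w)+U^{h_j(2g_j-w_j)}z_\emptyset(w-\Lambda_j).
\end{align*}
We use the link surgery formula of Manolescu and Ozsv\'ath \cite{MO}, as specialized
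to two--component L--space links by Y.~Liu \cite{YLiu}. The following form is
recorded in \cite[\S3.2]{BLiu}.

\begin{theorem}\label{th:MO}
If $\det\Lambda\ne0$, then the $\F[[U]]$--module $H_*(\Kk,\partial)$ is isomorphic to
the completion of\, $\HF^-(S^3_{d_1,d_2}(L))$.
\end{theorem}

\subsection{Very good points}
As in \cite[\S3.4]{GN}, we divide a boundary by $U$ and then bound a quadratic
function from below.

\begin{proof}[Proof of Theorem \ref{th:A}]
Let $p$ be very good and let $(d_1,d_2)\in\ls(L)$. All four exponents in
$\partial z(p)$ are positive, so $\partial z(p)=Uy$ for a cycle $y\in\Kk_1$. By
Theorem \ref{th:MO} the homology has no $U$--torsion, so $y=\partial\alpha$ with
$\alpha\in\Kk_2$. Thus
\[
x=z(p)-U\alpha=\sum_w x_w\,z(w)
\]
is a cycle with $x_p\ne0$. Put
$q(w)=\ord_U(x_w)+h(w)\in\BZ_{\ge0}\cup\{\infty\}$. The coefficient of
$z_j(w-\Lambda_i)$ in $\partial x$ vanishes. By \eqref{eq:sym} this means that
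\[
x_{w-\Lambda_i}\,U^{h(w-\Lambda_i)-h_j(w_j-l)}=x_w\,U^{h(w)-h_j(w_j-l)+g_i-w_i}.
\]
Therefore $q(w)=q(w-\Lambda_i)+w_i-g_i$ for all $w$ and $i=1,2$. Since $q(p)$ is
finite, this recursion gives
\[
0\le q(p+\Lambda n)=q(p)+\tfrac12\,n^{T}\Lambda n+\sum_{i=1}^2(p_i-g_i+d_i/2)\,n_i
\qquad\text{for all }n\in\BZ^2.
\]
So $\Lambda$ is positive semidefinite. As $\det\Lambda\neq0$, it is positive definite.
\end{proof}

\section{Rational graphs and simple vertices}\label{s:graphs}

\subsection{}
Let $G$ be a negative definite plumbing forest with all genera zero. A \emph{cycle}
is an integral combination $D=\sum_rD_rE_r$ of its vertices, and cycles are compared
coefficientwise. Define $K$ by $K\cdot E_r=-2-E_r^2$, and put
$\chi(D)=-(D^2+K\cdot D)/2$. Then
\begin{equation}\label{eq:chi}
\chi(A+B)=\chi(A)+\chi(B)-A\cdot B.
\end{equation}
The forest is \emph{rational} if $\chi(D)\ge1$ for all cycles $D>0$. This property
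clearly survives the deletion of vertices. We need three known facts.

\begin{enumerate}
\item[(a)] The dual graph of a composition of point blowups over $(\BC^2,0)$ is
rational \cite{Artin}.
\item[(b)] A rational tree defines an L--space \cite{N05,N17}. A forest defines the
connected sum of the manifolds of its trees, so the same holds for rational forests.
\item[(c)] If $G$ is connected, the nonzero cycles $Z$ with $Z\cdot E_r\le0$ for all
$r$ have positive coefficients, and there is a smallest one, the minimal cycle
\cite{Artin}.
\end{enumerate}

By (c), a vertex $v$ of a forest is simple if and only if there is a cycle $Z$ with
\begin{equation}\label{eq:simple}
Z_v=1\qquad\text{and}\qquad Z\cdot E_r\le0\ \text{ for all }r.
\end{equation}
Such a cycle satisfies $Z\ge0$.

The next statement is one direction of \cite[Theorem 4.1.3]{GN}, and it goes back to
L\^e and Tosun \cite[Theorem 4.8]{LT}. We prove it directly from the definition.

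\begin{lemma}\label{lem:glue}
Let $v$ be a simple vertex of a rational forest $G$. Join to $v$ a new vertex $E$ with
$E^2=-k$. For $k\gg0$ the resulting forest is rational.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:ineq}
\chi(D)\ge D_v\qquad\text{for every cycle $D\ge0$ on $G$}.
\end{equation}
We use induction on $D_v$, the case $D_v=0$ being clear. Suppose $D_v>0$ and take $Z$
as in \eqref{eq:simple}. Put $A=\min(D,Z)$ and $B=D-A$, so that $A,B\ge0$ and
$A_v=1$. If $B_r>0$ then $A_r=Z_r$, and hence $A\cdot E_r\le Z\cdot E_r\le0$. Thus
$A\cdot B\le0$, and \eqref{eq:chi} gives
$\chi(D)\ge\chi(A)+\chi(B)\ge1+(D_v-1)$.

The new forest is negative definite for $k\gg0$. For a positive cycle $D+nE$ on it,
\[
\chi(D+nE)=\chi(D)-nD_v+n+k\,n(n-1)/2.
\]
This is at least $1$ for $n=0$ by the rationality of $G$, and for $n=1$ by
\eqref{eq:ineq}. Let $n\ge2$. The quadratic part of $\chi$ is positive definite, so
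completing the square gives $\chi(D)-nD_v\ge-\kappa n^2$, with $\kappa>0$ depending
only on $G$. Since $n(n-1)/2\ge n^2/4$, it suffices to take $k\ge4\kappa$.
\end{proof}

\section{Algebraic links and their invariants}\label{s:alg}

\subsection{The resolution}\label{ss:res}
For the classical facts in this subsection see \cite{Casas,EN}. Let
$\Oo=\BC\{x,y\}$, and let $f_i\in\Oo$ be a reduced equation of $C_i$. For $f\in\Oo$
let $\nu_i(f)\in\BZ_{\ge0}\cup\{\infty\}$ be the order of $f$ on the normalization of
$C_i$, and write $\nu=(\nu_1,\nu_2)$. Then $\nu_1(f_2)=\nu_2(f_1)=l$.

The minimal good resolution is obtained by blowing up the origin, and then blowing up
the points where the total transform fails to have normal crossings, until none is
left. The graph $\Gamma$ is unimodular, so there are integral cycles
$E_u^*=\sum_r m_{ur}E_r$ with $E_u^*\cdot E_u=-1$ and $E_u^*\cdot E_r=0$ for
$r\ne u$. They satisfy $m_{ur}=m_{ru}>0$. Put
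\[
M_u=(m_{uv_1},m_{uv_2}).
\]
The order of $f_i$ along $E_u$ is $m_{uv_i}$. Moreover $m_i=m_{v_iv_i}$ and
$l=m_{v_1v_2}$.

A \emph{curvette} at $u$ is the image in $\BC^2$ of a small disc transverse to $E_u$
at a smooth point of the total transform of $C$. If $\varphi$ is its equation, then
the exceptional part of the divisor of $\varphi$ is $E_u^*$, and $\nu(\varphi)=M_u$.

The conductor of $C_i$ is $2g_i$. That is, every function of order at least $2g_i$ on
the normalization of $C_i$ comes from $\Oo$. If $n_k$ are the multiplicities of the
strict transforms of $C_i$ at the centers of the blowups, then Noether's formulas give
\begin{equation}\label{eq:noether}
2g_i=\sum_k n_k(n_k-1)\ \le\ \sum_k n_k^2=m_i.
\end{equation}

\subsection{Surgeries}\label{ss:surg}
A plumbing graph of $S^3_{d_1,d_2}(L)$ is obtained from $\Gamma$ by joining to each
$v_i$ a new vertex of weight $d_i-m_i$, see \cite{GN1}. The same rule applies to a
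single branch. By the splitting rule of plumbing calculus \cite{Neumann}, deleting a
leaf of weight $0$ together with its neighbor does not change the manifold. We apply
this as in \cite[Lemma 7.2.1]{GN}.

\begin{lemma}\label{lem:line}
If $L$ is parallel, then $(d,m_2)\in\ls(L)$ for all $d<m_1$. If $L$ is not parallel
and $v_1$ is simple in $\Gamma\setminus v_2$, then $(d,m_2)\in\ls(L)$ for all $d\ll0$.
\end{lemma}

\begin{proof}
After splitting, $S^3_{d,m_2}(L)$ is given by the rational forest
$\Gamma\setminus v_2$ and one more vertex of weight $d-m_1$. In the first case this
vertex is isolated, and it contributes a lens space or $S^3$ as a summand. In the
second case it is joined to $v_1$, and Lemma \ref{lem:glue} applies.
\end{proof}

\subsection{The Hilbert function and the Alexander polynomial}
For $w\in\BZ^2$ put $J(w)=\{f\in\Oo:\nu_1(f)\ge w_1,\ \nu_2(f)\ge w_2\}$. By
\cite{GN2}, the $h$--functions of an algebraic link are Hilbert functions:
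\begin{equation}\label{eq:hilb}
h(w)=\dim\Oo/J(w),\qquad h_i(a)=\dim\Oo/\{f:\nu_i(f)\ge a\}.
\end{equation}
Normalize $\Delta=\sum_w a_wt^w$, where $t^w=t_1^{w_1}t_2^{w_2}$, to be a polynomial
with constant term $1$. Let $e_1,e_2$ be the standard basis of $\BZ^2$ and
$\mathbf 1=e_1+e_2$. Campillo, Delgado and Gusein-Zade \cite{CDG} proved that
\begin{equation}\label{eq:CDG}
a_w=\dim J(w)/J(w+e_1)-\dim J(w+e_2)/J(w+\mathbf 1).
\end{equation}
Let $\delta_r$ be the number of other components of the total transform of $C$ which
meet $E_r$. We also have the product formula and the symmetry \cite{EN}
\begin{equation}\label{eq:EN}
\Delta=\prod_r\big(1-t^{M_r}\big)^{\delta_r-2},\qquad a_w=a_{c-\mathbf 1-w}.
\end{equation}

Part (a) of the next lemma identifies $\Supp(\Delta)$ with the set of maximal points
of the semigroup of values, studied in \cite{Garcia,Delgado}. Part (b) corresponds to
\cite[Lemma 5.2.4]{GN}, which is derived there from the Torres formula.

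\begin{lemma}\label{lem:supp}
The following statements hold, also with the indices $1$ and $2$ exchanged.

\textup{(a)} $w\in\Supp(\Delta)$ if and only if
$w_2=\max\{\nu_2(f):\nu_1(f)=w_1\}$. In particular, each point of $\Supp(\Delta)$
has the form $\nu(f)$, and distinct points differ in both coordinates.

\textup{(b)} If $\nu_1(f)<l$, then $(\nu_1(f),b)\in\Supp(\Delta)$ for some
$b\ge\nu_2(f)$.
\end{lemma}

\begin{proof}
(a) The first dimension in \eqref{eq:CDG} is $1$ if there is an $f$ with
$\nu_1(f)=w_1$ and $\nu_2(f)\ge w_2$, and it is $0$ otherwise. The second has the same
description with $w_2+1$ in place of $w_2$.

(b) Suppose that $\nu_2(f)\ge l+2g_2$. Then $f/f_1$ has order at least $2g_2$ on the
normalization of $C_2$, so it agrees there with an element of $\Oo$. Hence $f$ lies in
the ideal $(f_1,f_2)$, and $\nu_1(f)\ge l$. Thus $\nu_2$ is bounded on the set of
functions with $\nu_1<l$, and (a) applies.
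\end{proof}

The following lemma and its argument are those of
\cite[Lemmas 5.2.1 and 5.2.2]{GN}.

\begin{lemma}\label{lem:vg}
If $\Delta$ is not of ordered type, then $L$ has a very good point.
\end{lemma}

\begin{proof}
Take $p,q\in\Supp(\Delta)$ with $p_1<q_1$ and $p_2>q_2$. Take $w$ with
$p_1<w_1\le q_1$ and $q_2<w_2\le p_2$. A function $f$ with $\nu(f)=q$ satisfies
$\nu_1(f)\ge w_1$ and $f\notin J(w)$, so $h(w)>h_1(w_1)$ by \eqref{eq:hilb}. Likewise
$p$ gives $h(w)>h_2(w_2)$, so $w$ is good. The point $w^*$ satisfies the same
inequalities with $(p,q)$ replaced by $(c-\mathbf 1-q,\,c-\mathbf 1-p)$. These two
points lie in $\Supp(\Delta)$ by \eqref{eq:EN}, so $w^*$ is good too.
\end{proof}

\section{When is the Alexander polynomial of ordered type?}\label{s:ordered}

\subsection{The last blowup}
We carry out the resolution in the following order. First blow up the common point of
the two branches, as long as there is one. Let $E_s$ be the last curve created in this
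way, and let $X$ be the surface obtained. On $X$ the branches pass through distinct
points $P_1,P_2\in E_s$. The rest of the resolution consists of two independent series
of blowups. The $i$--th series lies over $P_i$, and its centers are the successive
points of the strict transform of $C_i$. If this series is empty then $v_i=s$, and
otherwise $E_{v_i}$ is its last curve. So $L$ is parallel exactly when $v_1=v_2=s$.

\begin{lemma}\label{lem:last}
Suppose that $v_2\ne s$. Then $E_{v_2}$ is created by blowing up the intersection
point of two exceptional curves $E_u$ and $E_{u'}$, and
\begin{equation}\label{eq:last}
E_{v_2}^*=E_u^*+E_{u'}^*+E_{v_2}.
\end{equation}
With a suitable labeling of $u$ and $u'$,
\begin{equation}\label{eq:between}
m_{sv_1}\le m_{uv_1}<m_{uv_1}+m_{u'v_1}=l.
\end{equation}
\end{lemma}

\begin{proof}
After the blowup which creates $E_{v_2}$, the strict transform of $C_2$ is smooth, is
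transverse to $E_{v_2}$, and meets no other exceptional curve. So just before this
blowup it was smooth, and transverse to each exceptional curve through the center.
Since the total transform did not have normal crossings there, two exceptional curves
$E_u,E_{u'}$ pass through the center. Thus $E_{v_2}^2=-1$, and the neighbors of $v_2$
in $\Gamma$ are $u$ and $u'$. It follows that the two sides of \eqref{eq:last} have
the same intersection number with every $E_r$, so they are equal.

The coefficient of $E_{v_1}$ in \eqref{eq:last} gives $l=m_{uv_1}+m_{u'v_1}$. One of
the two curves, say $E_u$, is either $E_s$ or lies over $P_2\in E_s$. Hence the order
of $f_1$ along $E_u$ is at least its order along $E_s$, that is,
$m_{uv_1}\ge m_{sv_1}$.
\end{proof}

\subsection{The pencil at the separating curve}
Curvettes at the vertex where branches separate are a familiar source of elements of
the semigroup of values, see \cite{CDG99,CDG}. Here they detect that $\Delta$ is not
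of ordered type.

\begin{proposition}\label{prop:pencil}
If $v_1\ne s$ and $v_2\ne s$, then $\Delta$ is not of ordered type.
\end{proposition}

\begin{proof}
Write $M_s=(a,b)$. By \eqref{eq:between} we have $a<l$. Exchanging the branches, we
also have $b<l$.

Let $\varphi,\psi$ be equations of curvettes at $s$ through different points of
$E_s$. They have the same order along every exceptional curve. So on $X$ the divisor
of $\rho=\varphi/\psi$ is the difference of the two discs, which avoid $P_1$ and $P_2$.
Hence $\rho$ is holomorphic near $P_1$ and $P_2$, and it maps $E_s$ isomorphically to
$\mathbb P^1$. In particular the numbers $\lambda_i=\rho(P_i)$ are distinct.

The function $F_i=\varphi-\lambda_i\psi\in\Oo$ equals $\psi\,(\rho-\lambda_i)$. The
second factor vanishes at $P_i$ and is a unit at the other point. Since
$\nu(\psi)=(a,b)$, we get
\[
\nu_1(F_2)=a,\quad \nu_2(F_2)>b,\qquad\qquad \nu_1(F_1)>a,\quad \nu_2(F_1)=b.
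\]
By Lemma \ref{lem:supp}(b), $\Supp(\Delta)$ contains points $(a,b')$ and $(a',b)$
with $b'>b$ and $a'>a$. They are incomparable.
\end{proof}

\subsection{The remaining case}
From the proof of \cite[Theorem 7.4.1]{GN} we borrow the idea of building a cycle out
of two points of $\Supp(\Delta)$ with consecutive first coordinates. Lemma
\ref{lem:last} supplies both the points and the cycle.

\begin{proposition}\label{prop:simple}
If $v_1=s\ne v_2$ and $\Delta$ is of ordered type, then $v_1$ is simple in
$\Gamma\setminus v_2$.
\end{proposition}

\begin{proof}
It suffices to find a cycle $Z$ on $\Gamma$ with
\begin{equation}\label{eq:goal}
Z_{v_1}=1,\qquad Z_{v_2}\ge0,\qquad Z\cdot E_r\le0\ \text{ for all }r\ne v_2.
\end{equation}
Indeed, removing the term $Z_{v_2}E_{v_2}$ does not increase these intersection
numbers, and leaves a cycle on $\Gamma\setminus v_2$ which satisfies
\eqref{eq:simple}.

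Take $u,u'$ as in Lemma \ref{lem:last}. If $m_{u'v_1}=1$, then $Z=E_{u'}^*$ works.
Suppose that $m_{u'v_1}\ge2$, and write $M_u=(a,b)$. As $s=v_1$, the inequalities
\eqref{eq:noether} and \eqref{eq:between} give
\[
2g_1\le m_1\le a<a+1<l.
\]
A curvette at $u$ has $\nu=(a,b)$. Also, some function has $\nu_1=a+1$, because $a+1$
exceeds the conductor of $C_1$. By Lemma \ref{lem:supp}(b), $\Supp(\Delta)$ contains
points $(a,b')$ and $(a+1,b'')$ with $b'\ge b$. They are comparable and differ in both
coordinates, so $b''\ge b+1$.

Expanding the product in \eqref{eq:EN}, we see that $(a+1,b'')=\sum_rk_rM_r$ for some
integers $k_r\ge0$. The cycle $D=\sum_rk_rE_r^*$ has $D_{v_1}=a+1$, $D_{v_2}=b''$, and
$D\cdot E_r\le0$ for all $r$. Using \eqref{eq:last}, put
\[
Z=D-E_u^*-E_{v_2}=D+E_{u'}^*-E_{v_2}^*.
\]
The first expression gives $Z_{v_1}=1$ and $Z_{v_2}=b''-b-1\ge0$. The second gives
$Z\cdot E_r\le0$ for $r\ne v_2$. This proves \eqref{eq:goal}.
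\end{proof}

\section{Proof of Theorem \ref{th:B}}\label{s:proof}

\subsection{}
The implication $(1)\Rightarrow(2)$ is trivial. Lemma \ref{lem:line}, for both
numberings of the branches, gives $(2)\Rightarrow(5)$.

Suppose that $\Delta$ is of ordered type and $L$ is not parallel. By Proposition
\ref{prop:pencil} we may number the branches so that $v_1=s\neq v_2$. Then $v_1$ is
simple in $\Gamma\setminus v_2$ by Proposition \ref{prop:simple}. This proves
$(5)\Rightarrow(4)$.

Finally, $(4)\Rightarrow(3)$ is Lemma \ref{lem:vg}, and $(3)\Rightarrow(1)$ follows
from Theorem \ref{th:A}. Thus (1), (2), (3), (4) and (5) are equivalent.

\subsection{}
It remains to include $(2')$, which clearly follows from (1). We suppose that $\Delta$
is of ordered type and show that $(2')$ fails.

The reducing slope of a nontrivial algebraic knot is the product of the parameters of
its last cabling. This is the order of $f_i$ along the last curve in the resolution of
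$C_i$ alone, see \cite{EN}. So $m_i'$ is the number $m_i$ computed from that
resolution. The same holds for a smooth branch, whose resolution is one blowup. Hence
$m_i'\le m_i$ by \eqref{eq:noether}. Moreover, splitting as in \ref{ss:surg} presents
$S^3_{m_i'}(L_i)$ by a rational forest, so it is an L--space.

If $L$ is not parallel, number the branches so that $v_1=s\ne v_2$. Then all centers
lie on the strict transforms of $C_2$, and the last one lies on two exceptional
curves. So the resolution of $C$ is also the minimal good resolution of $C_2$, and
$m_2'=m_2$. Now $(2')$ fails by Proposition \ref{prop:simple} and Lemma
\ref{lem:line}.

If $L$ is parallel, then $m_1=m_2=l$. When $m_1'=l$, apply Lemma \ref{lem:line} with
the branches exchanged. When $m_1'<l$, put
\[
Y=S^3_{m_1'}(L_1),\qquad Y_k=S^3_{m_1',\,l-k}(L)\quad(k\ge0).
\]
We have seen that $Y$ is an L--space, and $Y_0$ is one by Lemma \ref{lem:line}. Since
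$|H_1(Y_k;\BZ)|=l^2-m_1'(l-k)$, we have
\[
|H_1(Y_{k+1};\BZ)|=|H_1(Y_k;\BZ)|+|H_1(Y;\BZ)|.
\]
Under this condition, the surgery exact triangle shows that $Y_{k+1}$ is an L--space
whenever $Y$ and $Y_k$ are; see \cite[Proposition 2.1]{OSlens} and
\cite[Lemma 2.5]{YLiu}. Hence $(m_1',d)\in\ls(L)$ for all $d\le l$, and $(2')$
fails. \qed

\section{Examples}\label{s:ex}

\subsection{}
The two examples follow the proofs of the two propositions of section
\ref{s:ordered}.

\begin{example}
Let $C_1=\{y^3=x^4\}$ and $C_2=\{y^3=x^5\}$, so that $l=12$. The branches separate
after three blowups, and $M_s=(8,9)$. For $\varphi$ and $\psi$ we can take
$y^2\pm x^3$. The special members of their pencil are $y^2$ and $x^3$, with the
incomparable values $(8,10)$ and $(9,9)$. Both occur in
\[
\Delta=(1+t_1^3t_2^3+t_1^6t_2^6+t_1^9t_2^9)(1+t_1^4t_2^5+t_1^8t_2^{10}).
\]
So every $(d_1,d_2)\in\ls(L)$ has $d_1,d_2>0$ and $d_1d_2>144$.
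\end{example}

\begin{example}
Let $C_1=\{y^2+x^3=0\}$, and let $C_2$ be parametrized by $(\tau^4,\tau^6+\tau^7)$.
The link consists of the trefoil and its $(2,13)$ cable, as in
\cite[Example 8.1.3]{GN}. Number the five exceptional curves in order of creation.
Then $s=v_1=u'=3$, $u=4$, $v_2=5$, and $M_1,\dots,M_5$ are
\[
(2,4),\quad(3,6),\quad(6,12),\quad(6,13),\quad(12,26).
\]
The polynomial
$\Delta=(1+t_1^2t_2^4+t_1^4t_2^8)(1+t_1^3t_2^6)(1+t_1^6t_2^{13})$ is of ordered type.
The two points used in Proposition \ref{prop:simple} are $(6,13)$ and
$(7,14)=2M_1+M_2$. They give
\[
Z=2E_1^*+E_2^*-E_4^*-E_5=E_1+E_2+E_3.
\]
So $v_1$ is simple in $\Gamma\setminus v_2$, and $(d,26)\in\ls(L)$ for $d\ll0$.
\end{example}

\end{document}
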